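\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\newcommand{\hW}{\widehat W}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Gelfand-Tsetlin blocks and independence of the parameter]
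{Gelfand-Tsetlin blocks of quantum $\fgl_n$\\ and independence of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfand-Tsetlin modules over $U(\fgl_n)$ and $U_q(\fgl_n)$ form a category
containing all finite dimensional modules. We prove that its blocks depend
only on the ground field and on a finite combinatorial datum. At roots of
unity and in positive characteristic this is an independence theorem of
Andersen-Jantzen-Soergel type for nonrestricted modules, valid for small
orders and small primes as well. When $q$ is not a root of unity, it gives the
classification and the characters of all simple Gelfand-Tsetlin modules over
$U_q(\fgl_n)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Independence of the parameter}
H.~H.~Andersen, J.~C.~Jantzen and W.~Soergel~\cite{ajs} showed that the
restricted representations of a semisimple Lie algebra in characteristic $p$,
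and those of the quantum group at an $\ell$-th root of unity, are governed by
one algebra which depends neither on $p$ nor on $\ell$. Here $p$ and $\ell$
have to be large compared with the Coxeter number, and $\ell$ has to be odd.
Nonrestricted representations were later treated by localization on the flag
variety, see~\cite{bmr,bm} for Lie algebras and~\cite{bk,t} for quantum
groups, under hypotheses of the same kind. The problem is whether the
independence survives for nonrestricted modules when these hypotheses are
dropped. As far as we know, it has been open for $\fgl_n$. We solve it in this
case.

Fix an algebraically closed field $\KK$. Let $U$ be either $U(\fgl_n)$, or the
De~Concini-Kac algebra $U_q(\fgl_n)$ with $q^2\ne1$. Let $\ell\le\infty$ be the
additive order of $1\in\KK$ in the first case, and the multiplicative order of
$q^2$ in the second. A $U$-module is called {\em Gelfand-Tsetlin} if the
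Gelfand-Tsetlin subalgebra acts on it locally finitely. Such modules split
into blocks. To each block we attach its {\em type} $\bt$, which consists of a
few lists of multiplicities and remembers about $\ell$ only whether it is
finite. For a given $n$ there are finitely many types.

Our main result (Theorem~\ref{main}) describes every block through a
$\KK$-linear category $\cC_\bt$ in whose definition $q$ and $\ell$ do not
occur. It follows that blocks of the same type are equivalent for all roots of
unity of odd order, and likewise for all roots of unity of even order.
Moreover, every block of $U(\fgl_n)$ in characteristic $p$ is equivalent to a
quantum block over the same field (Corollary~\ref{roots}). There is no
condition relating $\ell$ or $p$ to $n$. The dimensions of corresponding
modules are the values of a single polynomial (Corollary~\ref{dim}), and the
polynomials of the simple modules are the same over $\CC$ as in large
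characteristic (Corollary~\ref{large}).

We do not compare different small characteristics, and we do not follow the
action of the Frobenius center through the equivalences. In characteristic $2$
the quantum statements concern an even subalgebra of $U_q(\fgl_n)$,
see~\ref{even}.

\subsection{Generic parameter}
The simple Gelfand-Tsetlin modules over the complex algebra $U(\fgl_n)$ were
classified in~\cite{ktwwy,w1}, where their characters are identified with dual
canonical basis vectors. The same problem for $U_q(\fgl_n)$ goes back to
V.~Mazorchuk and L.~Turowska~\cite{mt}. It was solved for generic characters
of the Gelfand-Tsetlin subalgebra in~\cite{frz1}. Further families of modules
were constructed in~\cite{frz2,h}; see also~\cite{chz} for Gelfand-Tsetlin
bases at roots of unity. For $\ell=\infty$, Theorem~\ref{main} identifies each
quantum block with a classical one and preserves all weight multiplicities.
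This settles the problem for arbitrary characters and for every complex $q$
which is not a root of unity (Corollary~\ref{generic}).

\subsection{Difference operators and configurations}
The argument has three steps. The Gelfand-Tsetlin subalgebra is itself a
$U$-module, on which $U$ acts by difference operators. We first determine
exactly which operators occur, over $\ZZ$ and over
$\ZZ[q^{\pm1},(q^2-1)^{-1}]$ (Theorem~\ref{image}). In particular, $U$ is free
over its Gelfand-Tsetlin subalgebra after any base change. Next we localize
this description at a weight. A weight becomes a configuration of points on a
line, or on a circle with $\ell$ sites, and the local conditions involve only
the order of the points (Lemma~\ref{compare}). Finally, we show that additional
sites do not change the category of modules (Proposition~\ref{sites}). This
last step removes the dependence on $\ell$.

\subsection{Attributions}
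Freeness of the complex algebra $U(\fgl_n)$ over the Gelfand-Tsetlin subalgebra
is due to S.~Ovsienko~\cite{o}. Over $\CC[q^{\pm1}]$, M.~Finkelberg and
A.~Tsymbaliuk~\cite{ft} identified an extension of $U_q(\mathfrak{sl}_n)$ with a
$K$-theoretic Coulomb branch. Theorem~\ref{image} is an analogue of their
result which also covers positive characteristic, and its proof is different.
Residue conditions come from~\cite{gkv}, minuscule operators and their leading
terms from~\cite{bfn}, and the comparison of different orders of multiplication
from A.~Weekes~\cite{we}. For the identification of a module with the
Gelfand-Tsetlin algebra, or with a quotient of it, by means of a cyclic
Whittaker vector, see~\cite{fffr} and its classical counterpart~\cite{kw}.
Section~\ref{weights} follows the method of~\cite{dfo} and of
B.~Webster~\cite{w1}. The category $\cC_\bt$ is a form of his planar and
cylindrical KLRW categories, which he related to Coulomb branches in
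characteristic $p$ in~\cite{w2}. For cyclotomic Hecke algebras, a model free of
$q$ was found in~\cite{bkl}.

\section{Difference operators}

\subsection{Notation}
Fix $n\ge2$ and a set $I=I_1\sqcup\ldots\sqcup I_n$ with $|I_k|=k$. We call
$I_k$ the $k$-th {\em row}, and $I_n$ the {\em top row}. We write $a\sim b$ if
$a\ne b$ lie in the same row, and $a\to b$ if $a\in I_k$, $b\in I_{k+1}$ for
some $k$. The group $W=S_1\times\ldots\times S_n$ permutes each row. Let
$P\subset\ZZ^I$ be the lattice of vectors vanishing on the top row, with the
Euclidean length $|\lambda|$. Put $\hW=P\rtimes W$. We write $D^\lambda$ for
$\lambda\in P$ viewed in $\hW$, and $D_a$ for the basis elements.

We treat two cases at once:
\begin{align*}
&\text{classical:}&&R=\ZZ,&&\Lambda=R[x_a]_{a\in I},&&\tau z=z+1;\\
&\text{quantum:}&&R=\ZZ[q^{\pm1},(q^2-1)^{-1}],&&
\Lambda=R[x_a^{\pm1}]_{a\in I},&&\tau z=q^2z.
\end{align*}
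In the quantum case ``polynomial'' means Laurent polynomial. An
{\em $R$-field} is a field $\KK$ with a homomorphism $R\to\KK$, and a subscript
$\KK$ denotes base change. The group $\hW$ acts on $\Lambda$ by
$w(x_a)=x_{w(a)}$ and $D^\lambda(x_a)=\tau^{\lambda_a}x_a$. Put
$\Gamma=\Lambda^W$. If $W_\lambda$ is the stabilizer of $\lambda\in P$, then
$\Lambda^{W_\lambda}$ is free over $\Gamma$, and these invariants commute with
base change.

Let $\Lambda'$ be the localization of $\Lambda$ at the elements
$\tau^mx_a-x_b$ with $a\sim b$, $m\in\ZZ$. Skew group rings such as
$\Lambda'_\KK\rtimes\hW$ are understood formally: the action of $\hW$ on
$\Lambda_\KK$ need not be faithful. For $\lambda\in P$ define the following
products over ordered pairs:
$$
\Delta_\lambda=\prod_{a\sim b}\ \prod_{0\le m<\lambda_a-\lambda_b}
(\tau^mx_a-x_b),\qquad
N_\lambda=\prod_{a\to b}\ \prod_{0\le m<\lambda_a-\lambda_b}(\tau^mx_a-x_b),
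$$
and put $c_\lambda=N_\lambda/\Delta_\lambda$. We say that $\lambda,\mu$ are
{\em similarly ordered} on a subset of $I$ if
$(\lambda_a-\lambda_b)(\mu_a-\mu_b)\ge0$ for all $a,b$ in it. Note that
$\tau^ix_a-\tau^jx_b$ is a unit multiple of $\tau^{i-j}x_a-x_b$. Hence
$N_{\lambda+\mu}$ always divides $N_\lambda D^\lambda(N_\mu)$, and
\begin{equation}\label{cocycle}
c_\lambda D^\lambda(c_\mu)\in R^\times c_{\lambda+\mu}
\quad\text{if $\lambda,\mu$ are similarly ordered on $I$.}
\end{equation}

\subsection{Two algebras}
Let $A^\circ$ be the algebra of $W$-invariant elements
$T=\sum t_\lambda D^\lambda$ of $\Lambda'\rtimes P$ such that
$T(\Gamma)\subset\Gamma$. Let $A\subset A^\circ$ be the subalgebra defined by
the conditions $t_\lambda\in N_\lambda\Lambda'$ for all $\lambda$.

\begin{lem}\label{poles}
Let $T\in A^\circ$, and let $\lambda$ have maximal length in the support of
$T$. Then $t_\lambda\in\Delta_\lambda^{-1}\Lambda^{W_\lambda}$. If $T\in A$,
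then $t_\lambda\in c_\lambda\Lambda^{W_\lambda}$.
\end{lem}

\begin{proof}
Fix $\alpha=\tau^mx_a-x_b$ with $a\sim b$ in row $k$, and let
$\Lambda_{(\alpha)}$ be the corresponding discrete valuation ring. Define
homomorphisms
$\chi_\mu:\Lambda_{(\alpha)}\otimes_R\Gamma\to\Lambda_{(\alpha)}$ by
$f\otimes\gamma\mapsto fD^\mu(\gamma)$. By assumption,
$\sum_\mu t_\mu\chi_\mu$ takes values in $\Lambda_{(\alpha)}$.

We have $\chi_\mu\equiv\chi_\lambda$ modulo $\alpha$ exactly when the multisets
$\{\tau^{\mu_c}x_c\}$ and $\{\tau^{\lambda_c}x_c\}$ agree modulo $\alpha$ in
each row. Since $\tau$ has infinite order over $R$, this means that
$\mu=\lambda$ or $\mu=\lambda^*$. Here $\lambda^*$ is obtained from $\lambda$
by replacing $(\lambda_a,\lambda_b)$ with $(\lambda_b+m,\lambda_a-m)$. So for
every other $\mu$ there is an element
$g_\mu=1\otimes\gamma-D^\mu(\gamma)\otimes1$ such that $\chi_\mu(g_\mu)=0$ and
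$\chi_\lambda(g_\mu)$ is a unit. If $\lambda^*\ne\lambda$ lies in the support,
we put
$$
g_{\lambda^*}=\prod_{c\in I_k}(\tau^{\lambda_b+m}x_a\otimes1-1\otimes x_c).
$$
It is killed by $\chi_{\lambda^*}$. Its image under $\chi_\lambda$ has
valuation one, coming from the factor $c=b$.

Apply $\sum t_\mu\chi_\mu$ to the product of the $g_\mu$ over all
$\mu\ne\lambda$ in the support. We find that $t_\lambda$ has at most a simple
pole at $\alpha$, and no pole unless $\lambda^*\ne\lambda$ and
$|\lambda^*|\le|\lambda|$. With $\delta=\lambda_a-\lambda_b$ we have
$|\lambda^*|^2-|\lambda|^2=2m(m-\delta)$. So a pole requires $0\le m<\delta$ or
$\delta<m\le0$, that is, $\alpha$ divides $\Delta_\lambda$. Thus
$\Delta_\lambda t_\lambda\in\Lambda$, and this element is $W_\lambda$-invariant.
The last claim follows because $N_\lambda$ is prime to the elements inverted in
$\Lambda'$.
\end{proof}

\subsection{Minuscule operators}\label{minuscule}
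Call $\omega\in P$ {\em minuscule} if its entries all lie in $\{0,1\}$, or all
lie in $\{0,-1\}$. For $f\in\Lambda^{W_\omega}$ put
$$
M_\omega[f]=\sum_{w\in W/W_\omega}w(fc_\omega)D^{w\omega}.
$$
For $\gamma\in\Gamma$ the function $M_\omega[f](\gamma)$ is symmetric with at
most simple poles on the diagonals, so it is a polynomial. Thus
$M_\omega[f]\in A$.

Suppose that $\omega_1,\ldots,\omega_r$ are minuscule and pairwise similarly
ordered on each row, and let $\lambda$ be their sum. By the rearrangement
inequality, $|\sum w_j\omega_j|\le|\lambda|$, with equality only if there is a
single $w$ with $w_j\omega_j=w\omega_j$ for all $j$. Hence the product
$M_{\omega_1}[f_1]\cdots M_{\omega_r}[f_r]$ is supported on $W\lambda$ and on
shorter vectors, and its coefficient at $D^\lambda$ is
\begin{equation}\label{lead}
\prod_{j=1}^rD^{\omega_1+\ldots+\omega_{j-1}}(f_jc_{\omega_j}).
\end{equation}

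\begin{prop}\label{basis}
a) For $\lambda\in P$ and $f\in\Lambda^{W_\lambda}$ there is a sum of products
of minuscule operators which equals
$\sum_{w\in W/W_\lambda}w(fc_\lambda)D^{w\lambda}$ up to shorter terms.

b) The algebra $A$ is generated by the minuscule operators. It is free as a
left and as a right $\Gamma$-module.

c) For any $R$-field $\KK$, the algebras $A_\KK$ and $A^\circ_\KK$ embed into
$\Lambda'_\KK\rtimes P$. Moreover, $A_\KK$ consists of all
$\sum t_\lambda D^\lambda\in A_\KK^\circ$ with
$t_\lambda\in N_\lambda\Lambda'_\KK$ for every $\lambda$.
\end{prop}

\begin{proof}
a) Write $\lambda$ as the sum of the indicator vectors of the sets
$\{\lambda\ge1\}$, $\{\lambda\ge2\},\ldots$, followed by the negatives of those
of $\{\lambda\le-1\}$, $\{\lambda\le-2\},\ldots$. These vectors $\omega_j$ are
nondecreasing functions of $\lambda$, so~(\ref{cocycle}) applies to their
partial sums. Let $f_j$ be a polynomial in the variables indexed by the support
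of $\omega_j$, symmetric in each row. The vector
$\omega_1+\ldots+\omega_{j-1}$ is constant on this support, so the shift
in~(\ref{lead}) is an automorphism of the ring of such $f_j$. Together with
$\Gamma$, these rings generate $\Lambda^{W_\lambda}$. Indeed, in each row
$\prod_{\lambda_a=j}(u-x_a)$ is obtained by dividing monic polynomials whose
coefficients lie in these rings. Since $M_0[\gamma]=\gamma$, a) follows.

b) Let $\lambda$ run over representatives of $P/W$, and let $f$ run over a
$\Gamma$-basis of $\Lambda^{W_\lambda}$. By Lemma~\ref{poles} and induction on
length, the elements of a) form a left $\Gamma$-basis of $A$. Replacing each
$f$ by $D^\lambda(f)$ we get a right basis.

c) Parts a) and b) hold for $A^\circ$ as well, with every $N_\lambda$ replaced
by $1$. The leading terms of both bases remain independent over $\KK$, which
gives the embeddings. Let $T\in A^\circ_\KK$ satisfy the divisibility
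conditions. For $\lambda$ of maximal length in its support,
$\Delta_\lambda t_\lambda$ lies in $\Lambda_\KK^{W_\lambda}$ and is divisible by
$N_\lambda$. So we can remove the orbit $W\lambda$ by subtracting an element of
$A_\KK$, and proceed by induction.
\end{proof}

\subsection{One-step operators}
For $1\le k<n$ and a polynomial $f(z)$ put
$$
X_k^\pm[f]=\sum_{a\in I_k}f(x_a)\,
\frac{\prod_{b\in I_{k\pm1}}(x_a-x_b)}{\prod_{b\sim a}(x_a-x_b)}\,D_a^{\pm1},
$$
where $I_0$ is empty. Up to sign these are minuscule operators. Let
$B\subset A$ be the subalgebra generated by $\Gamma$ and by the $X_k^\pm[1]$ in
the classical case, and by $\Gamma$ and the $X_k^\pm[z^{-1}]$ in the quantum
case.

\begin{lem}\label{generate}
a) $B$ contains all $M_\omega[f]$ with $\omega$ minuscule and supported in one
row.

b) $A/B$ is a torsion $R$-module.
\end{lem}

\begin{proof}
Let $\sigma_j$ be the elementary symmetric functions of row $k$. In the
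classical and in the quantum case we have, respectively,
$$
[X_k^\pm[f],\sigma_2]=\pm(\sigma_1X_k^\pm[f]-X_k^\pm[zf]),\qquad
[X_k^\pm[f],\sigma_1]=(q^{\pm2}-1)X_k^\pm[zf].
$$
In the quantum case $x_a^{-1}\in\Gamma[x_a]$. Hence $B$ contains every
$X_k^\pm[f]$.

Let $\omega$ be the indicator vector of a set $S$, and choose a total order $<$
on $S$. Multiply, in this order, operators $X^+_k[f_s]$, one for each $s\in S$,
with $k$ the row of $s$. The terms of the product are indexed by the row
preserving maps $\iota:S\to I$. In such a term $f_s$ is evaluated at
$z_s=\tau^mx_{\iota(s)}$, where $m$ is the number of earlier elements with the
same image as $s$. By linearity we may replace $\prod f_s(z_s)$ by any
polynomial in the $z_s$ and stay in $B$. We take
$$
h(z)\prod_{s<s',\ s\sim s'}(z_{s'}-\tau z_s)
$$
with $h$ arbitrary. This kills the terms with $\iota$ not injective. In the
remaining terms it cancels the shifted factors of the denominators. The result
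is $\pm M_\omega[\partial(hm_<)]$, where
$$
m_<=\prod_{a\to b,\ a<b}(x_a-x_b)\prod_{a\to b,\ b<a}(x_a-\tau x_b)
\qquad(a,b\in S),
$$
and $\partial$ is antisymmetrization in each row of $S$ followed by division by
the Vandermonde determinants. The operator $\partial$ maps onto the polynomials
in $(x_s)_{s\in S}$ symmetric in each row, and these span $\Lambda^{W_\omega}$
over $\Gamma$. So $B$ contains all $M_\omega[f]$ if the $m_<$ generate the unit
ideal. When $S$ lies in one row, $m_<=1$.

For general $S$, the $m_<$ generate the unit ideal over $\Frac R$. To see this,
take a point with coordinates $x_s$ in the algebraic closure of $\Frac R$,
nonzero in the quantum case. Here $\tau$ acts freely, so we can write uniquely
$x_s=\tau^{h_s}\beta_s$ with $\beta_s$ in a fixed set of orbit representatives.
Order $S$ by decreasing $h_s$, and break ties by decreasing row number. If
$a\to b$, then $x_a=x_b$ implies $b<a$, and $x_a=\tau x_b$ implies $a<b$. So
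$m_<$ does not vanish at this point, and the Nullstellensatz applies.

For $-\omega$ the argument is the same, with $\tau^{-1}$ in place of $\tau$ and
with the order of the rows reversed. This proves a). Part b) follows by
Proposition~\ref{basis}.b).
\end{proof}

\section{Integral forms}

\subsection{Enveloping algebras}\label{pbw}
In the classical case let $U=U(\fgl_n(\ZZ))$, with $e_k=E_{k,k+1}$ and
$f_k=E_{k+1,k}$. In the quantum case let $U$ be the $R$-subalgebra of the
Drinfeld-Jimbo algebra over $\QQ(q)$ generated by the $e_k$, $f_k$ and
$L_k^{\pm1}=q^{\pm E_{kk}}$. This is the $RTT$ form of quantum $\fgl_n$. If
$q^4\ne1$ in an $R$-field $\KK$, then $U_\KK$ is the algebra with the usual
generators and relations studied in~\cite{dk}.

We use two standard facts.

(i) The ordered monomials in the root vectors and the Cartan generators form an
$R$-basis of $U$. For every $R$-field $\KK$, the algebra $U_\KK$ is a domain of
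Gelfand-Kirillov dimension $n^2$. For the quantum case see~\cite{dk,gm}. The
straightening relations between the $RTT$ generators are quadratic, have
coefficients in $\ZZ[q^{\pm1}]$, and exchange two generators up to a power of
$q$ and lower terms of the De~Concini-Kac filtration. So they apply over every
$\KK$.

(ii) For each $k$, the coefficients of the Capelli determinant, or of the
quantum determinant, of $\fgl_k$ lie in $U$ and are central in the subalgebra
attached to $\fgl_k$. On a module of highest weight $(\nu_1,\ldots,\nu_k)$ the
determinant acts, up to normalization by units, by $\prod_i(u+l_i)$,
respectively by $\prod_i(q^{l_i}-uq^{-l_i})$, where $l_i=\nu_i-i+1$;
see~\cite{m,fh}.

The {\em Gelfand-Tsetlin subalgebra} of $U$ is generated by these coefficients,
together with the $L_k^{\pm1}$ in the quantum case.

\subsection{Gelfand-Tsetlin formulas}
Let $l_a$, $a\in I$, be the entries of a Gelfand-Tsetlin pattern, shifted as
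in (ii). Let $\bar D_a$ be the substitution $l_a\mapsto l_a+1$. Put $[m]=m$ in
the classical case, and $[m]=(q^m-q^{-m})/(q-q^{-1})$ in the quantum case. We
transpose the Gelfand-Tsetlin formulas~\cite{m,j,uts} by the anti-involution
$e_k\leftrightarrow f_k$. This gives a homomorphism $\rho$ from $U$ to
difference operators:
$$
\rho(e_k)=\sum_{a\in I_k}
\frac{\prod_{b\in I_{k-1}}[l_a-l_b]}{\prod_{b\sim a}[l_a-l_b]}\bar D_a^{-1},
\qquad
\rho(f_k)=-\sum_{a\in I_k}
\frac{\prod_{b\in I_{k+1}}[l_a-l_b]}{\prod_{b\sim a}[l_a-l_b]}\bar D_a,
$$
with $E_{kk}$ acting as $\sum_{I_k}l_a-\sum_{I_{k-1}}l_a+k-1$. The determinants
go to the products in (ii). Indeed, the required identities hold on all
patterns far from the boundary, and these are Zariski dense; cf.~\cite{fh}.

In the classical case put $x_a=l_a$ and $D_a=\bar D_a$. Then
$\rho(e_k)=X_k^-[1]$ and $\rho(f_k)=-X_k^+[1]$. Thus $\Gamma$ is a $U$-module,
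and $1\in\Gamma$ is a Whittaker vector: $\rho(e_k)1=1$. We put $\wt A=A$ and
$\wt\Gamma=\Gamma$.

In the quantum case put $x_a=q^{2l_a}$, $D_a=q^{-l_a}\bar D_a$,
$\kappa_k=\prod_{a\in I_k}q^{l_a}$ and $\kappa_0=1$. The $D_a$ commute with
each other, and we get $\rho(L_k)=q^{k-1}\kappa_k\kappa_{k-1}^{-1}$,
$$
\rho(e_k)=q\,\kappa_k\kappa_{k-1}^{-1}X_k^-[z^{-1}],\qquad
\rho(f_k)=-(q-q^{-1})^{-2}\kappa_k\kappa_{k+1}^{-1}X_k^+[z^{-1}].
$$
By Proposition~\ref{basis}.b), $A$ is graded by the row sums
$d_k=\sum_{a\in I_k}\lambda_a$ of the shifts. For $T\in A$ of degree $d$ we have
\begin{equation}\label{kappa}
\kappa_k^2=\prod_{a\in I_k}x_a,\qquad T\kappa_k=q^{d_k}\kappa_kT.
\end{equation}
We put $\wt A=\bigoplus\kappa^\epsilon A$ and
$\wt\Gamma=\bigoplus\kappa^\epsilon\Gamma$, where $\epsilon$ runs over
$\{0,1\}^n$.

In both cases $\rho$ maps the Gelfand-Tsetlin subalgebra onto $\wt\Gamma$, and
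$\wt\Gamma B\subset\rho(U)\subset\wt A$.

\begin{thm}\label{image}
a) The map $\rho:U\to\wt A$ is an isomorphism.

b) After base change to any commutative $R$-algebra, $U$ is free as a left and
as a right module over its Gelfand-Tsetlin subalgebra.
\end{thm}

\begin{proof}
We first show that $\rho_\KK:U_\KK\to\wt A_\KK$ is injective for every
$R$-field $\KK$. For $1\le j\le k<n$ let $\omega_{kj}$ be the indicator vector
of the first $j$ elements of row $k$. By Lemma~\ref{generate}.a), the image of
$\rho_\KK$ contains the $n(n-1)/2$ operators $M_{\omega_{kj}}[1]$.
By~\ref{minuscule}, distinct ordered monomials in them have nonzero leading
terms on distinct $W$-orbits. So these monomials are linearly independent over
$\Gamma_\KK$. The image also contains $\Gamma_\KK$, so its Gelfand-Kirillov
dimension is at least $n(n-1)/2+n(n+1)/2=n^2$. A proper quotient of a domain of
Gelfand-Kirillov dimension $n^2$ has dimension at most $n^2-1$
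\cite[Proposition~3.15]{krl}. Hence $\rho_\KK$ is injective, and so is $\rho$.

Let $T\in\wt A$. By Lemma~\ref{generate}.b), $rT=\rho(u)$ for some $u\in U$ and
some nonzero $r\in R$. The ring $R$ is factorial. Let $\varpi$ be a prime factor
of $r$, and let $\KK=\Frac(R/\varpi)$. Then $\rho_\KK(u)=0$, so $u$ vanishes in
$U_\KK$. Since $U$ is free over $R$, we get $u\in\varpi U$, and we can cancel
$\varpi$. After finitely many steps we get $T\in\rho(U)$. This proves a), and b)
follows from Proposition~\ref{basis}.b).
\end{proof}

\subsection{The even form}\label{even}
We identify $U$ with $\wt A$. In the quantum case we call $A\subset U$ the
{\em even form} of quantum $\fgl_n$. The algebra $U$ is obtained from it by
adjoining the $n$ commuting square roots~(\ref{kappa}).

\section{Weight spaces}\label{weights}

\subsection{Blocks}
From now on $\KK$ is an algebraically closed $R$-field, and we omit the
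subscript $\KK$. The map $\tau$ acts on $\KK$ in the classical case and on
$\KK^\times$ in the quantum case. All its orbits have the same size $\ell$, with
$2\le\ell\le\infty$.

A {\em weight} is a $\KK$-point $x$ of $\operatorname{Spec}\Lambda$. We denote
its maximal ideal by $\fm_x$ and its local ring by $O_x$. The group $\hW$ acts
on weights by $\fm_{gx}=g(\fm_x)$. In particular, $D^\lambda$ applies
$\tau^{-\lambda_a}$ to the $a$-th coordinate.

A module $V$ over $A$ or $U$ is {\em Gelfand-Tsetlin} if $\Gamma$ acts on it
locally finitely. Then $V=\bigoplus V_{[x]}$, where $V_{[x]}$ is the generalized
eigenspace of the character of $\Gamma$ given by the orbit $[x]=Wx$. For a
$\hW$-orbit $\cO$ of weights, let $\GT_\cO(A)$ and $\GT_\cO(U)$ be the
categories of Gelfand-Tsetlin modules with $V_{[x]}=0$ for $x\notin\cO$. We
call them {\em blocks}, without claiming that they are indecomposable. By the
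two lemmas below, every Gelfand-Tsetlin module is a direct sum of modules lying
in blocks.

\subsection{The flag algebra}
For $a\sim b$ let $s_{ab}\in W$ be the transposition, and put
$\partial_{ab}=(x_a-x_b)^{-1}(1-s_{ab})$. Let $\fH\subset\Lambda'\rtimes\hW$ be
the subalgebra generated by $\Lambda$, $\hW$ and the $\partial_{ab}$. Let
$$
\fF=\Bigl\{\sum t_{\lambda,w}D^\lambda w\in\fH:\
t_{\lambda,w}\in N_\lambda\Lambda'\ \text{for all }\lambda,w\Bigr\}.
$$
This is a subalgebra of $\fH$. An $\fF$-module $M$ is a {\em weight module} if
it is the sum of its generalized $\Lambda$-eigenspaces $M_x$.

\begin{lem}\label{morita}
The algebra $\fF$ is isomorphic to a matrix algebra over $A$. The resulting
Morita equivalence $M\mapsto V$ identifies weight modules over $\fF$ with
Gelfand-Tsetlin modules over $A$, and $\dim M_x=|W_x|\dim V_{[x]}$.
\end{lem}

\begin{proof}
The subalgebra of $\fF$ generated by $\Lambda$ and the $\partial_{ab}$ is the
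nil-Hecke algebra $\End_\Gamma(\Lambda)$, a matrix algebra over $\Gamma$. It
contains $\partial_W=\sum_ww\circ\Delta^{-1}$, where $\Delta$ is the product of
the Vandermonde determinants of the rows. Let $\pi$ be the composition of
$\partial_W$ with multiplication by the staircase monomial. This is a projector
of $\Lambda$ onto $\Gamma$, and we may take it as a diagonal matrix unit. So
$\fF$ is a matrix algebra over $\pi\fF\pi$.

Put
$\Res\bigl(\sum t_{\lambda,w}D^\lambda w\bigr)=\sum t_{\lambda,w}D^\lambda$.
Since $w\pi=\pi$ and $\Res\pi=1$, the map $T\mapsto T\pi$ is an isomorphism of
$(\Lambda'\rtimes P)^W$ onto $\pi(\Lambda'\rtimes\hW)\pi$, with inverse $\Res$.
We claim that it takes $A$ onto $\pi\fF\pi$. If $y$ is the staircase monomial of
$W_\omega$, then
$$
M_\omega[f]\pi=\pm\,\partial_W\circ(yfN_\omega)D^\omega\pi\in\fF,
$$
which gives one inclusion. For the other, note that $\fH$ is spanned by
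specializations of operators defined over $R$ which preserve the polynomial
ring. Therefore $\Res(\pi\fH\pi)\subset A^\circ$. The map $\Res$ preserves the
divisibility conditions, so $\Res(\pi\fF\pi)\subset A$ by
Proposition~\ref{basis}.c).

Finally, $V=\pi M$ and $M=\Lambda\otimes_\Gamma V$. The fiber of $\Lambda$ over
$[x]$ has length $|W_x|$ at $x$, which gives the remaining claims.
\end{proof}

\subsection{Localization}
Consider $\fF O_x=\fF\otimes_\Lambda O_x$ inside $\Frac(\Lambda)\rtimes\hW$. Let
$\fF(x,x')$ be the set of its elements supported on $\{g\in\hW:gx=x'\}$. Define
$\fH(x,x')\subset\fH O_x$ in the same way.

\begin{lem}\label{local}
a) We have $\fF O_x=\bigoplus_{x'}\fF(x,x')$. Under multiplication, the spaces
$\fF(x,x')$ are the morphism spaces of a category whose objects are the weights.
The same holds for $\fH$.

b) The assignment $M\mapsto(M_x)$ is an equivalence between weight modules over
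$\fF$ and the modules over this category in which each $\fm_x$ acts locally
nilpotently on $M_x$.
\end{lem}

\begin{proof}
The ring $\Lambda\otimes O_x$ acts on $\fF O_x$ by left and right
multiplication. On a term supported at $g$, the element $f\otimes h$ acts as
right multiplication by $g^{-1}(f)h\in O_x$. So on the elements supported in a
finite set $\Sigma$ the action factors through a subalgebra
$Z\subset\prod_{g\in\Sigma}O_x$, which is finite over $O_x$. The kernels of the
projections indexed by $g$ and $g'$ are comaximal if $gx\ne g'x$. Hence $Z$ is a
product of local rings $Z_{x'}$, one for each $x'\in\Sigma x$. This gives the
direct sum decomposition.

The elements of $\Lambda\setminus\fm_{x'}$ are units in $Z_{x'}$, so
$O_{x'}\fF(x,x')=\fF(x,x')$. It follows that
$\fF(x',x'')\fF(x,x')\subset\fF(x,x'')$. The same argument works for $\fH$,
which proves a).

If $M$ is a weight module, then $M_x$ is an $O_x$-module, so $\fF O_x$ maps
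$M_x$ to $M$. The ideal $\fm_{x'}$ is nilpotent in each $Z_{x'}/\fm_x^NZ_{x'}$,
so $\fF(x,x')$ maps $M_x$ to $M_{x'}$. Conversely, given a module $(M_x)$ over
the category, let $T\in\fF$ act on $M_x$ by the sum of its components in the
spaces $\fF(x,x')$. These two constructions are mutually inverse.
\end{proof}

\section{Configurations on a line and on a circle}

\subsection{Types}\label{types}
A {\em type} $\bt$ consists of the following data: a space $Y$, equal to $\RR$
or to $\RR/\ZZ$; a finite set $C$ of {\em classes}; and, for each $c\in C$, a
vector $v^c\in\ZZ_{\ge0}^{n-1}$ and a possibly empty list
$m^c=(m^c_1,\ldots,m^c_{r_c})$ of positive integers. We require that
$\sum_cv^c_k=k$, that $\sum_{c,j}m^c_j=n$, and that no class has both $v^c=0$
and $r_c=0$. The {\em top points} are the points $(c,j/(r_c+1))\in C\times Y$
with $1\le j\le r_c$.

An orbit $\cO$ has a type, defined as follows. Take $Y=\RR$ if $\ell=\infty$,
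and $Y=\RR/\ZZ$ otherwise. Let $C$ be the set of $\tau$-orbits containing a
coordinate of a weight $x\in\cO$. Let $v_k^c$ be the number of coordinates in
row $k$ which lie in $c$. Choose a base point $\beta_c\in c$, and write the
elements of $c$ as $\tau^h\beta_c$, with $0\le h<\ell$ if $\ell$ is finite. Then
$m^c$ lists the multiplicities of the elements of $c$ occurring in the top row,
in the order of increasing $h$. For finite $\ell$ a change of base point rotates
this list, and we allow any choice.

\subsection{The category of a type}\label{model}
A {\em configuration} is a map $p:I\to C\times Y$ which sends $v^c_k$ elements
of row $k<n$ to $\{c\}\times Y$, and sends $m^c_j$ elements of the top row to the
$j$-th top point of class $c$. An {\em arrow} $g:p\to p'$ is an element $w\in W$
together with a homotopy class of paths from $p(a)$ to $p'(w(a))$ for each
$a\in I$. The paths of the top row are required to be constant. Arrows form a
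groupoid. A {\em reflection} is an arrow $s:p\to p$ with $w=s_{ab}$ in which the
paths of $a$ and $b$ are mutually inverse and all other paths are constant.

For $u,u'\in\RR$ put $d(u,u')=\lceil u-u'\rceil$ if $Y$ is the circle. If $Y$ is
the line, put $d(u,u')=1$ for $u>u'$ and $d(u,u')=0$ otherwise. Let $g$ be an
arrow, and let $a\to b$ lie in the same class. Lift their paths to $\RR$, so
that they go from $u_a$ to $u'_a$ and from $u_b$ to $u'_b$. Put
$$
\nu_{ab}(g)=\max\{0,\ d(u_a,u_b)-d(u'_a,u'_b)\}.
$$
This number does not depend on the lifts, and it is subadditive under
composition. If $a,b$ lie in different classes, put $\nu_{ab}(g)=0$.

Let $O$ be the local ring of $\KK[\xi_a]_{a\in I}$ at the origin. Consider the
category whose objects are the configurations and whose morphisms $p\to p'$ are
the finite sums $\sum t_gg$ with $t_g\in\Frac O$. They are composed by the rule
$g\xi_a=\xi_{w(a)}g$. Let $\cH_\bt$ be the linear subcategory generated by $O$,
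by the arrows, and by the elements $(\xi_a-\xi_b)^{-1}(1-s)$ for all reflections
$s$. Let $\cC_\bt\subset\cH_\bt$ be the subcategory of those $\sum t_gg$ for which
\begin{equation}\label{vanish}
\text{$t_g$ vanishes to order at least $\nu_{ab}(g)$ along
$\xi_{w(a)}=\xi_{w(b)}$}
\end{equation}
for all $g$ and all $a\to b$. An arrow which changes none of the numbers
$d(u_a,u_b)$ is an isomorphism in $\cC_\bt$.

We denote by $\Nil\cC_\bt$ the category of linear functors $M$ from $\cC_\bt$ to
vector spaces such that all $\xi_a$ act locally nilpotently on each $M(p)$.

If $Y$ is the circle, lift each path of an arrow so that it starts in $[0,1)$.
Add up the integer parts of the endpoints over each row $k<n$. These
{\em winding numbers} grade $\cC_\bt$ by $\ZZ^{n-1}$, and hence by
$(\ZZ/2)^{n-1}$. We denote by $\Nil^{\rm gr}\cC_\bt$ the category of
$(\ZZ/2)^{n-1}$-graded objects of $\Nil\cC_\bt$.

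\subsection{Weights as configurations}\label{phi}
Let $\cO$ be an orbit of type $\bt$. For each $c$ choose a strictly increasing
map $\phi_c:\ZZ\to\RR$, unbounded in both directions, which takes the exponents
$h$ occurring in the top row to the top points. If $\ell$ is finite, we also
require that $\phi_c(h+\ell)=\phi_c(h)+1$ and that $\phi_c(h)\in[0,1)$ for
$0\le h<\ell$. The rule $\tau^h\beta_c\mapsto(c,\phi_c(h))$ defines a bijection
$\phi$ from $\cO$ to the set of configurations with values in
$S=\bigsqcup_c\{c\}\times\phi_c(\ZZ)\subset C\times Y$. We call the points of
$S$ {\em sites}.

\begin{lem}\label{compare}
There are isomorphisms $\fF(x,x')\cong\cC_\bt(\phi x,\phi x')$ for
$x,x'\in\cO$, compatible with composition.
\end{lem}

\begin{proof}
Let $z_a\in\KK$ be the coordinates of $x$. Identify $O_x$ with $O$ by
$x_a=z_a+\xi_a$ in the classical case, and by $x_a=z_a(1+\xi_a)$ in the quantum
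case. Then $g=D^\lambda w$ induces the map $O_x\to O_{gx}$ given by
$\xi_a\mapsto\xi_{w(a)}$. If $z_a=\tau^{h_a}\beta_c$, let the path of $a$ go
from $\phi_c(h_a)$ to $\phi_c(h'_a)$, where $h_a'=h_a-\lambda_{w(a)}$. This
identifies $\{g:gx=x'\}$ with the set of arrows $\phi x\to\phi x'$. The
conjugates of the $s_{ab}$ which fix $x$ correspond to the reflections.

We first compare $\fH$ with $\cH_\bt$. For $g\in\hW$ write
$g^{-1}\partial_{ab}g=\alpha^{-1}(1-s)$, where $\alpha=g^{-1}(x_a-x_b)$ and
$s=g^{-1}s_{ab}g$. If $sx=x$, then $\alpha$ is a nonzero constant times the
difference of the two coordinates $\xi$ exchanged by $s$. If $sx\ne x$, then
$\alpha$ is a unit in $O_x$, and
$\alpha^{-1}(1-s)=\alpha^{-1}+s\alpha^{-1}$. Let $H_x$ be the ring generated by
$O_x$, by the stabilizer $\hW_x$, and by the elements of the first kind. By
Lemma~\ref{local}.a), $H_x\subset\fH(x,x)$. The space $\sum_ggH_x$ is stable
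under left multiplication by the generators of $\fH$, so it equals $\fH O_x$.
Thus $\fH(x,gx)=gH_x$. The same formula describes $\cH_\bt$, because conjugation
by an arrow takes reflections to reflections.

It remains to compare the vanishing conditions. An element $\sum t_gg$ of
$\fH(x,x')$ lies in $\fF(x,x')$ if and only if, for each $g=D^\lambda w$, the
coefficient $t_g$ is divisible by those factors of $N_\lambda$ which vanish at
$x'$. Indeed, the other factors can be supplied by right multiplication by an
element of $\Lambda\setminus\fm_x$. For $a\to b$, the factor
$\tau^mx_{w(a)}-x_{w(b)}$ vanishes at $x'$ exactly when $a,b$ lie in one class
and $h'_a-h'_b+m\in\ell\ZZ$. Here $\ell\ZZ=0$ if $\ell=\infty$. In that case the
factor is a constant multiple of $\xi_{w(a)}-\xi_{w(b)}$. As $m$ runs over
$0\le m<\lambda_{w(a)}-\lambda_{w(b)}$, the number of such factors is
$$
\#\{j\in\ell\ZZ:\ h'_a-h'_b\le j<h_a-h_b\}.
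$$
This equals $\nu_{ab}(g)$. For the line this is clear. For the circle it follows
from
$$
\lceil\phi_c(h)-\phi_c(h')\rceil=\min\{j:h\le h'+j\ell\}
=\lceil(h-h')/\ell\rceil.\qedhere
$$
\end{proof}

\subsection{Quiver Hecke algebras}\label{klr}
We recall some results of M.~Khovanov and A.~Lauda~\cite[Section~2]{kl}, which
hold over any field. Fix a word of length $r$ in the letters $1,\ldots,k$. The
quiver Hecke algebra $Q$ of type $A_k$ has idempotents $1_{\mathbf i}$ indexed by
the rearrangements $\mathbf i$ of this word. It acts faithfully on
$\bigoplus_{\mathbf i}\KK[y_1,\ldots,y_r]1_{\mathbf i}$, and it is generated by
the $1_{\mathbf i}$, the $y_j$ and the crossings $\psi_j1_{\mathbf i}$. Up to a
choice of signs, $\psi_j1_{\mathbf i}$ acts by
$$
(y_j-y_{j+1})^{-1}(1-s_j)\ \text{ if }i_j=i_{j+1},\qquad
(y_j-y_{j+1})s_j\ \text{ if }i_j=i_{j+1}+1,
$$
and by $s_j$ otherwise. The algebra $Q$ is finite over the central subalgebra of
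symmetric polynomials, so its simple modules are finite dimensional. For a
finite dimensional module $E$, the numbers $\dim1_{\mathbf i}E$ satisfy the Serre
relations. In other words, $F_{i_1}\cdots F_{i_r}\mapsto\dim1_{\mathbf i}E$ is a
well defined linear functional on a weight space of $U(\fn)$. Here
$\fn\subset\mathfrak{sl}_{k+1}(\QQ)$ is the nilpotent subalgebra with Chevalley
generators $F_1,\ldots,F_k$.

We call a word {\em gathered} if all occurrences of the letter $k$ in it are
consecutive.

\begin{lem}\label{gather}
The idempotents of the gathered words generate $Q$ as a two-sided ideal.
\end{lem}

\begin{proof}
Let $\fn'\subset\fn$ be generated by $F_1,\ldots,F_{k-1}$. Then
$\fn=\fn'\ltimes\mathfrak a$, where $\mathfrak a$ is abelian and is a
$k$-dimensional irreducible $\mathfrak{sl}_k$-module. Each $S^j\mathfrak a$ is
irreducible, and it is generated by $F_k^j$ under the adjoint action of $\fn'$.
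Hence
$$
U(\fn)=S(\mathfrak a)U(\fn')=\sum_jU(\fn')F_k^jU(\fn').
$$
So $U(\fn)$ is spanned by the gathered words. If the ideal were proper, some
simple $Q$-module $E$ would be killed by all their idempotents. Its functional
would then vanish, which is impossible for $E\ne0$.
\end{proof}

\begin{prop}\label{sites}
Let $S$ be a set of sites as in~\ref{phi}. The identity of any configuration is
a finite sum of morphisms of $\cC_\bt$, each of which factors through a
configuration with values in $S$.
\end{prop}

\begin{proof}
The top row always lies in $S$. We argue by descending induction on $k$. Let $p$
be a configuration whose rows above $k$ lie in $S$. It suffices to factor its
identity through configurations in which row $k$ lies in $S$ as well.

Move the points of the rows $1,\ldots,k$ slightly to the left, by distinct
amounts, moving the lower rows further. This changes none of the numbers
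$d(u_a,u_b)$. So we may assume that these points are distinct and avoid $S$.

Let $J$ be a component of $(C\times Y)\setminus S$. It is an open interval which
contains no points of the rows above $k$. Let $u_1<\ldots<u_r$ be the points of
$p$ in $J$. Their row numbers form a word in the letters $1,\ldots,k$. For each
rearrangement $\mathbf i$ of this word, choose a configuration $p_{\mathbf i}$
which realizes it on the same points and agrees with $p$ outside $J$. Let $y_j$
be the coordinate $\xi$ of the element placed at $u_j$. Let $s_j$ be the arrow
which exchanges the points $u_j,u_{j+1}$ by paths inside $J$ and keeps all other
points fixed. It is a reflection if $i_j=i_{j+1}$. All its numbers $\nu_{ab}$
vanish, except that the exchanged pair has $\nu_{ab}=1$ when $i_j=i_{j+1}+1$.
Therefore the formulas of~\ref{klr} define a homomorphism
$Q\to\End_{\cC_\bt}(\bigoplus_{\mathbf i}p_{\mathbf i})$ which takes
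$1_{\mathbf i}$ to the identity of $p_{\mathbf i}$. By Lemma~\ref{gather}, the
identity of $p$ is a sum of morphisms factoring through the $p_{\mathbf i}$ with
$\mathbf i$ gathered.

We do this for each of the finitely many occupied intervals. So we may assume
that the word in every interval is gathered. Suppose the word in $J$ is
$\mathbf i'k^j\mathbf i''$ with $j>0$, where $\mathbf i',\mathbf i''$ do not
contain $k$. Move the points of row $k$ to the right endpoint of $J$. Move the
points of $\mathbf i''$, keeping their order, just past this endpoint, so that
they precede all points of the next interval. Do this in all intervals at once.

We claim that no number $d(u_a,u_b)$ changes. The order of adjacent rows among
$1,\ldots,k$ is preserved. The points of $\mathbf i''$ lie in rows below $k$, so
they form no pair $a\to b$ with the rows above $k$. Finally, for $u_b\in S$ the
function $d(\,\cdot\,,u_b)$ is constant on $J$ together with its right endpoint.
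So the move is an isomorphism, and it places row $k$ in $S$.
\end{proof}

\begin{thm}\label{main}
Let $\cO$ be an orbit of type $\bt$, in the classical or in the quantum case.

a) There is an equivalence $\Nil\cC_\bt\cong\GT_\cO(A)$. If it takes $M$ to
$V$, then
\begin{equation}\label{mult}
\dim M(\phi x)=|W_x|\dim V_{[x]}\qquad(x\in\cO).
\end{equation}

b) In the quantum case, assume that $\operatorname{char}\KK\ne2$. If $q$ is not
a root of unity of even order, then $\GT_\cO(U)$ is a product of $2^n$ copies of
$\Nil\cC_\bt$. If $q$ has even order, then $\GT_\cO(U)$ is a product of two
copies of $\Nil^{\rm gr}\cC_\bt$. Formula~(\ref{mult}) holds for each copy.
\end{thm}

\begin{proof}
a) By Lemmas~\ref{morita},~\ref{local} and~\ref{compare}, $\GT_\cO(A)$ is the
category of modules, with locally nilpotent $\xi_a$, over the full subcategory
of $\cC_\bt$ on $\phi(\cO)$. By Proposition~\ref{sites}, every object of
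$\cC_\bt$ is a direct summand of a finite sum of objects of this subcategory.
Hence restriction to the subcategory is an equivalence of module categories.
The $\xi_a$ are locally nilpotent if and only if their elementary symmetric
functions in each row are. These functions commute with all morphisms, so the
equivalence respects the nilpotence condition. Formula~(\ref{mult}) comes from
Lemma~\ref{morita}.

b) A $U$-module is an $A$-module with commuting operators $\kappa_k$
satisfying~(\ref{kappa}). The matrix units in Lemma~\ref{morita} have degree
zero, so we may equally give such operators on the $\fF$-module $M$. They
preserve each $M_x$.

Choose a square root of each $\beta_c$. Take $q^h\sqrt{\beta_c}$ as the square
root of $\tau^h\beta_c$, with $0\le h<\ell$ if $\ell$ is finite. Let $b_k(x)$ be
the product of these square roots over row $k$ of $x$. The element
$\eta_k=\prod_{a\in I_k}(1+\xi_a)$ commutes with all morphisms, and $\eta_k-1$
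is locally nilpotent. So the binomial series defines a square root
$\eta_k^{1/2}$ which commutes with all morphisms too. On $M_x$ write
$$
\kappa_k=b_k(x)\,\eta_k^{1/2}\,\varepsilon_k.
$$
The first relation in~(\ref{kappa}) says that $\varepsilon_k^2=1$.

Let $T\in\fF(x,x')$ have degree $d$. If $\ell=\infty$, then
$b_k(x')=q^{-d_k}b_k(x)$, and the second relation says that
$T\varepsilon_k=\varepsilon_kT$. If $\ell$ is finite and $T$ has winding numbers
$j_k$, with $j_n=0$, then $b_k(x')=q^{-d_k-\ell j_k}b_k(x)$. The second relation
becomes $T\varepsilon_k=q^{-\ell j_k}\varepsilon_kT$. Now $q^\ell=1$ if $q$ has
odd order, and $q^\ell=-1$ if $q$ has even order. So, unless the order is even,
the $n$ involutions are central and split the category into $2^n$ copies of
$\Nil\cC_\bt$. If the order is even, $\varepsilon_n$ is central, and the
remaining involutions amount to a $(\ZZ/2)^{n-1}$-grading. The factorizations in
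Proposition~\ref{sites} can be taken homogeneous, so gradings extend uniquely
from $\phi(\cO)$ to all configurations.
\end{proof}

\section{Simple modules and their dimensions}

\subsection{Factors of a block}
In the quantum case, by a {\em factor} of type $\bt$ we mean one of the copies in
Theorem~\ref{main}.b). In the classical case $U=A$, and a factor is a whole
block. When the $\varepsilon_k$ are central, a character of $\Gamma$ occurring
in a given factor determines the character of $\wt\Gamma$.

\begin{cor}\label{generic}
Let $\KK=\CC$, and suppose that $q$ is not a root of unity. Every factor for
$U_q(\fgl_n)$ is equivalent to a block for $U(\fgl_n)$. The equivalence comes
with a bijection between the characters of the two Gelfand-Tsetlin subalgebras
occurring in them, and it preserves the dimensions of all generalized weight
spaces.
\end{cor}

\begin{proof}
Choose complex numbers $\beta'_c$ which are distinct modulo $\ZZ$. Replace each
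coordinate $q^{2h}\beta_c$ by $\beta'_c+h$. This gives a classical orbit of the
same type. Apply Theorem~\ref{main} to both orbits with the same maps $\phi_c$.
\end{proof}

Thus the classification and the character formulas of~\cite{ktwwy,w1} hold for
all simple Gelfand-Tsetlin modules over $U_q(\fgl_n)$.

\begin{cor}\label{roots}
Fix $\KK$ and a type $\bt$ with $Y=\RR/\ZZ$.

a) The blocks $\GT_\cO(A)$ of type $\bt$ are equivalent to each other for all
roots of unity $q\ne\pm1$ in $\KK$. If $\operatorname{char}\KK>0$, they are also
equivalent to the blocks of type $\bt$ for $U(\fgl_n)$.

b) Let $\operatorname{char}\KK\ne2$. The factors of type $\bt$ for
$U_q(\fgl_n)$ with $q$ of odd order are equivalent to the categories in a). The
factors with $q$ of even order are equivalent to each other.

c) The type $\bt$ occurs for a given finite $\ell$ if and only if $r_c\le\ell$
for all $c$. In particular, it occurs whenever $\ell\ge n$.

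All these equivalences preserve finite dimensionality.
\end{cor}

\begin{proof}
Parts a) and b) follow from Theorem~\ref{main}. Part c) holds because $\tau$ has
infinitely many orbits, each of size $\ell$. The orbit $\cO$ is finite. So, by
Proposition~\ref{sites}, $V$ is finite dimensional if and only if all spaces
$M(p)$ are.
\end{proof}

\subsection{Gaps}
Let $Y=\RR/\ZZ$. Cut each circle $\{c\}\times Y$ at its top points. If there are
none, cut it at $0$ and take $\phi_c(0)=0$. Let $J_1,\ldots,J_r$ be the resulting
open arcs. For an orbit $\cO$ of type $\bt$, let $g_j-1$ be the number of sites
in $J_j$. Thus the {\em gap} $g_j\ge1$ is the number of steps of $\tau$ between
two consecutive values in the top row. The gaps of each class add up to $\ell$.

\begin{cor}\label{dim}
Let $M$ be an object of $\Nil\cC_\bt$ or of $\Nil^{\rm gr}\cC_\bt$ with finite
dimensional values. There are integers $n_\mu(M)\ge0$, indexed by
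$\mu\in\ZZ_{\ge0}^r$ with $\sum\mu_j\le n(n-1)/2$, with the following property.
For every $\ell$ and every orbit of type $\bt$, the module $V$ corresponding to
$M$ in Theorem~\ref{main} satisfies
$$
\dim V=\sum_\mu n_\mu(M)\prod_{j=1}^r\binom{g_j-1}{\mu_j}.
$$
\end{cor}

\begin{proof}
Say that two configurations have the same {\em shape} if they differ by an
element of $W$ and by increasing homeomorphisms of the arcs. There are finitely
many shapes. Configurations of the same shape are isomorphic in $\cC_\bt$, and
their stabilizers $W_p$ have the same order. Let $n_\mu(M)$ be the sum of
$\dim M(p)/|W_p|$ over the shapes which occupy exactly $\mu_j$ distinct points of
$J_j$ for every $j$. Each such shape is realized by exactly
$\prod_j\binom{g_j-1}{\mu_j}$ orbits $[x]\subset\cO$. So the formula follows
from~(\ref{mult}). Every shape is realized once all gaps exceed $n(n-1)/2$, so
(\ref{mult}) also shows that the summands are integers.
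\end{proof}

For example, let $n=2$, with one class and two top points. There are two
configurations up to isomorphism, one for each arc. The simple objects of
$\Nil\cC_\bt$ give modules of dimensions $g_1$, $g_2$ and $g_1+g_2=\ell$.

\begin{cor}\label{large}
There is a number $p_0$, depending only on $n$, with the following property. For
every type with $Y=\RR/\ZZ$, the set of functions $p\mapsto\dim M(p)$ of the
simple objects $M$ of $\Nil\cC_\bt$ is finite, and it is the same for all $\KK$
of characteristic zero or greater than $p_0$.
\end{cor}

\begin{proof}
There are finitely many types, so we fix one. Fix an odd $\ell$ and gaps so
large that every shape is realized. Number the classes and take $\beta_c=2^c$.
In characteristic zero or large, these data and a root of unity $q$ of order
$\ell$ define an orbit $\cO$ of type $\bt$. By Theorem~\ref{main}, it suffices to
compare the functions $[x]\mapsto\dim V_{[x]}$ of the simple modules in
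$\GT_\cO(U)$.

The $\ell$-th powers of the root vectors and of the $L_k$ are central in
characteristic zero~\cite{dk}, and hence over every $\KK$ by specialization. So
simple $U$-modules have dimension at most $\ell^{n^2}$, and only finitely many
functions can occur. The algebra $U$ is finitely presented. By Burnside's
theorem, a module of given dimension is simple if and only if the words of
bounded length in the generators span the full matrix algebra. Therefore the
existence of $q$ and of a simple module with a given function is a first order
statement about the algebraically closed field $\KK$. By the Lefschetz principle,
its truth is the same in characteristic zero and in all large characteristics.
\end{proof}

Consequently, the dimensions of the simple modules over the complex algebra
$U_q(\fgl_n)$, at a root of unity of any odd order $\ell\ge3$, are values of the
polynomials which give the dimensions of the simple $\fgl_n$-modules in large
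characteristic. For the even form the same holds at every root of unity
$q\ne\pm1$.

\end{document}
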